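\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Gromov's bound for Betti numbers\\ of flat and almost flat manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Using finite subgroups of crystallographic groups, we prove the sharp inequality $b_i(X;\F)\leq\binom ni$ for every flat or almost flat $n$-manifold $X$, every field $\F$ and all $i\leq cn/\log n$, where $c>0$ is an absolute constant. In characteristic other than $2$ and $3$ we prove it for all $i\leq cn$. No assumption is made on the holonomy group.
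\end{abstract}

\section{Introduction}

A closed flat manifold of dimension $n$ is a quotient $X=\R^n/\Gamma$ by a Bieberbach group, that is, by a torsion-free crystallographic group. Such a group is an extension
\[
0\longrightarrow\Z^n\longrightarrow\Gamma\longrightarrow G\longrightarrow 1
\]
with $G$ finite, and $X$ is the quotient of the torus $T^n$ by a free action of the holonomy group $G$ (see \cite{Sz12}). If the characteristic of a field $\F$ does not divide $|G|$, then $H^*(X;\F)$ embeds in $H^*(T^n;\F)$, and therefore
\begin{equation}\label{eq:gromov}
b_i(X;\F):=\dim H^i(X;\F)\leq\binom ni .
\end{equation}

In the remaining characteristics the embedding is lost, and the cohomology carries much more information. Hantzsche-Wendt manifolds illustrate this well. Rationally they have the homology of spheres \cite{Sz83}, while over $\F_2$ their first Betti number is $n-1$ \cite{P07}. Their mod $2$ cohomology tells them apart \cite{PS16}, and it is the place where Lutowski, Popko and Szczepa\'nski found the obstruction to spin$^c$ structures in dimensions above three \cite{LPS}. The last two results rest on an explicit description of cohomology classes which is special to diagonal holonomy. For a general flat manifold even the size of the cohomology is unclear.

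The expected answer comes from Riemannian geometry. Gromov \cite{Gr81} bounded the Betti numbers, over any field, of closed $n$-manifolds of non-negative or almost non-negative sectional curvature by a function of $n$, and he conjectured that the torus has the largest total Betti number. Inequality \eqref{eq:gromov} is the degree by degree form of this conjecture. It holds for nilmanifolds, by the Gysin sequence, and over $\F_2$ it is an equality for real Bott manifolds (see \cite{KM09}).

The closest earlier work concerns degree one. Dekimpe and Penninckx conjectured that $n$ elements suffice to generate a Bieberbach group of dimension $n$. They proved it for elementary abelian holonomy (see \cite{Ch} for an account and further cases), and Adem, Dekimpe, Petrosyan and Putrycz proved it for $p$-groups of odd order \cite{ADPP12}. Kapovitch and Wilking studied $b_1(X;\F_p)$ under lower curvature bounds, for $p$ large with respect to $n$ \cite{KW}. In higher degrees, Symonds \cite{Sy} bounded the $i$-th Betti number of a pro-$p$ group of rank $r$ by that of an elementary abelian group of rank about $r\log_2r$.

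We allow arbitrary holonomy and prove the following, with an absolute constant $c>0$ (Theorem \ref{thm:main}):

\begin{quote}\em
Let $X$ be a closed aspherical manifold of dimension $n\geq2$ with virtually polycyclic fundamental group. Then \eqref{eq:gromov} holds over every field if $\min\{i,n-i\}\leq cn/\log_2n$. Over fields of characteristic other than $2$ and $3$ it holds if $\min\{i,n-i\}\leq cn$.
\end{quote}

This covers all flat manifolds, all almost flat manifolds (which are the infra-nilmanifolds \cite{Gr78,Ru82}) and all infra-solvmanifolds. For almost flat manifolds we also show that, over every field and for $1\leq i\leq cn$, inequality \eqref{eq:gromov} holds up to the factor $\exp(4i\,2^{-cn/i})$ (Theorem \ref{thm:almost}). The constant $c$ which comes out of the proof is very small. We do not reach the middle degrees, and so we do not prove the bound $2^n$ for the total Betti number.

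The proof is an induction along crystallographic quotients of the fundamental group. Removing a quotient of dimension $q$ multiplies our estimate of the Poincar\'e polynomial by some power series, in place of the desired $(1+t)^q$. The higher coefficients of this series are controlled only by crude spectral sequence estimates, of the kind used in \cite{Sy}. The point is that for $q\geq2$ its linear coefficient can be made smaller than $q$ by a fixed proportion, and that in a long range of degrees this saving outweighs all the losses.

The paper is arranged in the following way. Section 2 collects inequalities between Poincar\'e series. In Section 3 we construct the finite subgroups responsible for the saving. Section 4 is numerical: it introduces admissible power series and bounds their coefficients. Section 5 gives a different source of saving, available for primes greater than three. In Section 6 we show that the Poincar\'e polynomials in question are admissible and deduce both theorems.

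\section{Poincar\'e series}

From now on $p$ is a fixed prime, and cohomology has coefficients in $\F_p$ unless others are indicated. All groups are virtually polycyclic, so their cohomology has finite dimension in each degree. For a torsion-free group of this kind the cohomological dimension equals the Hirsch length. We refer to \cite{Br82} for the cohomology of groups.

\begin{rem}
We write $P_\Gamma=\sum_ib_i(\Gamma)t^i$. For a subgroup $K\leq S$ the series $P_{S,K}$ is defined in the same way from the relative cohomology $H^*(S,K)$. Its constant term is zero and its linear coefficient is
\[
r(S,K):=\dim\ker\bigl(H^1(S)\to H^1(K)\bigr).
\]
The coefficient of $t^j$ in a series $F$ is denoted by $F_j$, and $F\ll F'$ means that $F_j\leq F'_j$ for all $j$. All our series have non-negative coefficients, so such inequalities may be multiplied.
\end{rem}

\begin{lm}\label{lm:series}
Let $N$ be a normal subgroup of $\Gamma$ and let $S=\Gamma/N$.
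\begin{enumerate}
\item If $\Gamma'\leq\Gamma$ has finite index prime to $p$, then $P_\Gamma\ll P_{\Gamma'}$.
\item If $\Gamma'\leq\Gamma$ is subnormal of index $p^u$, then $P_\Gamma\ll(1-t)^{-u}P_{\Gamma'}$.
\item Assume that $S$ acts on $H^*(N)$ through a finite $p$-group. Then $P_\Gamma\ll P_SP_N$. If $H\leq\Gamma$ is the preimage of $K\leq S$, then
\[
P_\Gamma\ll P_H+P_{S,K}P_N .
\]
\item If $S\cong\Z$, then $P_\Gamma\ll(1+t)P_N$.
\item If $p=2$ and $S=C_2*C_2$, then $P_\Gamma\ll(1+t)(P_A+P_B)/2$, where $A$ and $B$ are the preimages of the free factors.
\end{enumerate}
\end{lm}

\begin{proof}
Part 1 follows from the transfer. For part 2 it is enough to take $\Gamma'$ normal of index $p$. Then we use the Hochschild-Serre spectral sequence and the inequality
\begin{equation}\label{eq:cyclic}
\dim H^a(C;M)\leq\dim M^C,
\end{equation}
which holds for a finite cyclic group $C$ and a finite dimensional module $M$, by the periodic resolution.

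In part 3 the $S$-module $H^b(N)$ has only trivial composition factors. Hence the dimensions of $H^a(S;H^b(N))$ and $H^a(S,K;H^b(N))$ are at most $b_a(S)b_b(N)$ and $b_a(S,K)b_b(N)$. These spaces form the second pages of the Serre spectral sequences converging to $H^*(\Gamma)$ and $H^*(\Gamma,H)$. It remains to note that $P_\Gamma\ll P_H+P_{\Gamma,H}$.

Part 4 follows from the Wang sequence. In part 5 we have $\Gamma=A*_NB$, with $N$ of index two in both factors. Excision and the Thom isomorphism for the line bundle of a double cover give
\[
H^j(\Gamma,A)\cong H^j(B,N)\cong H^{j-1}(B).
\]
Thus $P_\Gamma\ll P_A+tP_B$. By symmetry $P_\Gamma\ll P_B+tP_A$, and we take the average.
\end{proof}

\section{Irreducible crystallographic groups}

Here we study the quotients along which the induction will run.

\begin{df}
A \emph{$p$-space group} of dimension $k\geq1$ is a crystallographic group $S$, possibly with torsion, with translation lattice $L\cong\Z^k$ and such that the point group $G=S/L$ is a $p$-group. It is \emph{irreducible} if $V=L\otimes\Q$ is an irreducible $\Q G$-module.
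\end{df}

In dimension one there are only $\Z$ and, for $p=2$, the group $C_2*C_2$.

\begin{lm}\label{lm:quotient}
Every infinite virtually polycyclic group $\Gamma$ has a subgroup of finite index prime to $p$ which maps onto an irreducible $p$-space group.
\end{lm}

\begin{proof}
Take a normal poly-$\Z$ subgroup $\Gamma_0$ of finite index and a Sylow $p$-subgroup $\Gamma_1/\Gamma_0$ of $\Gamma/\Gamma_0$. Let $V$ be an irreducible quotient of the non-zero $\Q[\Gamma_1/\Gamma_0]$-module $H_1(\Gamma_0;\Q)$. Since $H^1(\Gamma_1;V)\cong H^1(\Gamma_0;V)^{\Gamma_1/\Gamma_0}$, the map $\Gamma_0\to V$ extends to a crossed homomorphism on $\Gamma_1$. It defines an affine action of $\Gamma_1$ on $V$, in which $\Gamma_0$ acts through a lattice of translations. The image of $\Gamma_1$ is the required group.
\end{proof}

We use the known description of maximal $p$-subgroups of $\GL_k(\Q)$, see \cite[Lecture I]{Se07}. Every finite $p$-subgroup of $\GL_k(\Q)$ is conjugate into the group $C_p\wr S_s$, where $s=\lfloor k/(p-1)\rfloor$. This group acts monomially on the sum of $s$ copies of the $p$-th cyclotomic field, and trivially on a complement.

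\begin{lm}\label{lm:blocks}
Let $G\neq1$ be a finite $p$-group acting faithfully and irreducibly on $V=\Q^k$. Then $k=(p-1)p^m$ for some $m\geq0$, and $\log_p|G|\leq2k$. For each $0\leq j\leq m$:
\begin{enumerate}
\item $V$ is induced from an irreducible module $V_j$ of dimension $(p-1)p^j$ over a subgroup $G_j$ of index $p^{m-j}$;
\item a $p$-space group with point group $G$ and $L\otimes\Q=V$ has a subnormal subgroup of index $p^{m-j}$ which maps onto an irreducible $p$-space group of dimension $(p-1)p^j$.
\end{enumerate}
\end{lm}

\begin{proof}
By irreducibility the trivial complement is zero and $G$ permutes the $s$ summands transitively. So $s=p^m$. Also $\log_p|G|\leq2s\leq 2k$, because the exponent of $p$ in $s!$ is at most $s$. Let $G_0$ be the stabilizer of a summand $V_0$ and choose a chain $G_0<\dots<G_m=G$ with all indices equal to $p$. Let $V_j$ be the sum of the $G_j$-translates of $V_0$. Then $V$ is induced from $V_j$, which forces $V_j$ to be irreducible. For part 2, let the preimage of $G_j$ act affinely on the quotient of $V$ by the sum of the summands not contained in $V_j$.
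\end{proof}

\begin{rem}\label{rem:four}
Let $p=2$ and let $G$ be irreducible of degree $k\geq2$. Then $G$ is not elementary abelian. Its only central involution is $-1$, so every non-trivial normal subgroup contains $-1$. In particular the Frattini subgroup $\Phi(G)$ does. Let $Z$ be a normal subgroup of order $4$. If $-1$ is not a square in $G$, then $Z=\{\pm1,\pm\sigma\}$ for a non-central involution $\sigma$, and there is $\tau\in G$ such that
\begin{equation}\label{eq:anti}
\sigma^2=1,\qquad\tau\sigma\tau^{-1}=-\sigma .
\end{equation}
In this case $\tau$ interchanges the lattices $L^\pm=\{l\in L:\sigma l=\pm l\}$, and both have rank $k/2$.
\end{rem}

The next proposition is the main group-theoretic step. The quantity $k/(p-1)$ appears also in the bounds of \cite{ADPP12} for the number of generators. We count homomorphisms relative to a finite subgroup, and this gives a saving even for $p=2$.

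\begin{prop}\label{prop:finite}
An irreducible $p$-space group $S$ of dimension $k\geq2$ contains a finite subgroup $K$ such that
\[
r(S,K)\leq\frac{k}{p-1}\quad\text{if $p$ is odd},\qquad r(S,K)\leq k-1\quad\text{if }p=2 .
\]
\end{prop}

\begin{proof}
Let $\zeta$ be a central element of $G$ of order $p$. By irreducibility it fixes no non-zero vector. So $L$ is a module over the $p$-th cyclotomic integers and
\[
L/(1-\zeta)L\cong\F_p^s,\qquad s=k/(p-1).
\]
Let $\Omega$ be the set of $L$-conjugacy classes $[a]$ of elements $a\in S$ with linear part $\zeta$. Conjugation by $l\in L$ multiplies $a$ by the translation $(1-\zeta)l$. Hence $\Omega$ is an affine space over $L/(1-\zeta)L$, and conjugation gives an affine action of $G$ on it. The centralizer $K_a$ of $a$ meets $L$ trivially, so it is finite. The orbit $O_a$ of $[a]$ has $[S:K_aL]$ elements.

Each $\varphi\in H^1(S)=\Hom(S,\F_p)$ defines a $G$-invariant affine function
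\[
\bar\varphi\colon\Omega\to\F_p,\qquad\bar\varphi([a])=\varphi(a),
\]
whose linear part is induced by $\varphi|_L$. Let $U$ be the space of all functions $\bar\varphi$, and let $U_a$ be the subspace of those vanishing at $[a]$. The common zero set of $U_a$ has codimension $\dim U_a$ and contains $O_a$. Therefore
\[
\log_p|O_a|\leq s-\dim U_a .
\]
Let $Y_a$ be the kernel of $H^1(S)\to H^1(K_a)$. As $a\in K_a$, the map $\varphi\mapsto\bar\varphi$ sends $Y_a$ to $U_a$. The homomorphisms in its kernel vanish on $K_aL$, a subgroup of index $|O_a|$. Thus
\begin{equation}\label{eq:count}
r(S,K_a)=\dim Y_a\leq\dim U_a+\log_p|O_a|\leq s .
\end{equation}
This proves the proposition for odd $p$.

Let $p=2$, so that $\zeta=-1$ and $s=k$. If $\bar\varphi$ is constant, then $\varphi$ factors through $G$, and $\bar\varphi=0$ because $-1\in\Phi(G)$. Hence the functions in $U$ are determined by their linear parts. They are constant on orbits, so $\log_2|O_a|\leq k-\dim U$ for every $a$. If $U\neq0$, we choose $a$ with $U_a\neq U$, and the first inequality in \eqref{eq:count} gives $r(S,K_a)\leq k-1$.

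It remains to exclude the case $U=0$, $r(S,K_a)=k$. Here $O_a=\Omega$, and $K_aL$ is the common kernel of the elements of $Y_a$. Its image $H$ in $G$ is therefore normal and contains $\Phi(G)$. It follows that $H$ acts trivially on $\Omega$, hence on $L/2L$, and that the elementary abelian group $G/H$ acts freely on $\Omega$.

We claim that some $\tau\in G$ interchanges two complementary subspaces of $L/2L$. If $-1=\tau^2$, this holds because $L$ is free over $\Z[\tau]\cong\Z[\sqrt{-1}]$. Suppose that $-1$ is not a square. The group $\Phi(G)$ is generated by squares and contains $-1$, so it has order at least $4$. Thus it contains a normal subgroup of $G$ of order $4$, and Remark \ref{rem:four} gives $\sigma\in H$ and $\tau\in G$ satisfying \eqref{eq:anti}. Since $\sigma$ acts trivially on $L/2L$, the projection $(1+\sigma)/2$ preserves $L$. So $L=L^+\oplus L^-$ and the claim follows.

The element $\tau$ does not lie in $H$, so it acts on $\Omega$ as an involution without fixed points. After a choice of origin it has the form $x\mapsto\tau x+v$ with $(1+\tau)v=0$. By the claim, the kernel of $1+\tau$ on $L/2L$ equals its image. Hence $v=(1+\tau)x$ for some $x$, and $x$ is a fixed point. This is a contradiction.
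\end{proof}

In large dimensions we need a saving proportional to $k$. We use the theorem of Kov\'acs and Newman \cite{KN88}: there is a constant $C$ such that every nilpotent transitive permutation group of degree $d\geq2$ is generated by at most $Cd/\sqrt{\log d}$ elements.

\begin{lm}\label{lm:large}
There is an integer $k_0\geq8$ such that $b_1(S;\F_2)\leq3k/4$ for every irreducible $2$-space group $S$ of dimension $k\geq k_0$.
\end{lm}

\begin{proof}
We have $b_1(S)\leq b_1(G)+\dim M$, where $M$ is the space of coinvariants of $G$ in $L/2L$. In a suitable basis $e_1,\dots,e_k$ of $V$, the group $G$ permutes the $2k$ vectors $\pm e_j$ faithfully and transitively. So $b_1(G)\leq k/4$ for large $k$, and it is enough to show that $\dim M\leq k/2$.

If $-1=\tau^2$, then $M$ is a quotient of $L/(1-\tau)L$, which has order $2^{k/2}$. Otherwise take $\sigma,\tau$ as in \eqref{eq:anti} and put $\pi=(1+\sigma)/2$. Let $2^\nu$ be the order of $L/(L^++L^-)\cong\pi L/L^+$. The lattices $L^+$ and $L^-=\tau L^+$ have the same image in $M$. The sublattice $2\pi L=(1+\sigma)L$ of $L^+$ maps to zero, and its index in $L^+$ is $2^{k/2-\nu}$. Hence $|M|\leq2^\nu2^{k/2-\nu}$.
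\end{proof}

We fix $k_0$ and put $\eps=1/k_0$. Proposition \ref{prop:finite} and Lemma \ref{lm:large} show that every irreducible $p$-space group $S$ of dimension $k\geq2$ has a finite subgroup $K$ with
\begin{equation}\label{eq:saving}
r(S,K)\leq(1-\eps)k,\qquad\text{and}\qquad r(S,K)\leq3k/4\ \text{ if }k\geq k_0 .
\end{equation}

\section{Admissible series}

No groups appear in this section. We describe the series which the induction produces and compare them with powers of $1+t$.

\begin{df}
Let $q\geq1$ be an integer. A \emph{$q$-factor} is a series $f$ with non-negative coefficients such that
\[
f_0=1,\qquad f_1\leq(1-\eps)q,\qquad f\ll(1-t)^{-5q}.
\]
\end{df}

A $q$-factor satisfies $f_a\leq(5q)^a$. Consequently
\begin{equation}\label{eq:factor}
f(y)\leq1+qy(1-\eps+50qy)\qquad\text{for }0\leq qy\leq1/10 .
\end{equation}

\begin{df}
Let $\lambda\geq1$. We define the sets $\A_n(\lambda)$ of \emph{admissible series} by recursion on $n\geq0$. A series with non-negative coefficients belongs to $\A_n(\lambda)$ if it is bounded, in the sense of $\ll$, by a convex combination of $(1+t)^n$ and of series
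\begin{equation}\label{eq:step}
f'F'+f''F''.
\end{equation}
Here $f'$ and $f''$ have non-negative coefficients, $f'+f''$ is a $q$-factor for some $1\leq q\leq\min\{n,\lambda\}$, and $F',F''\in\A_{n-q}(\lambda)$.
\end{df}

The sets $\A_n(\lambda)$ are convex and closed under decreasing coefficients.

\begin{lm}\label{lm:closure}
Let $F\in\A_n(\lambda)$. Then $F\ll(1-t)^{-5n}$, and $F\cdot\A_m(\lambda)\subset\A_{n+m}(\lambda)$ for all $m\geq0$.
\end{lm}

\begin{proof}
Induction on $n$, applied to $F'$ and $F''$ in \eqref{eq:step}, gives the first statement and also the inclusion $(1+t)\A_n(\lambda)\subset\A_{n+1}(\lambda)$. So the second statement holds for $F=(1+t)^n$. One more induction on $n$ gives it for the series \eqref{eq:step}, and hence in general.
\end{proof}

\begin{prop}\label{prop:coeff}
Put $\delta=\eps/250$ and $c_0=\delta(6e)^{-2/\eps}$. If $F\in\A_n(\lambda)$, then
\[
F_j\leq\binom nj\qquad\text{for }0\leq j\leq c_0n/\lambda .
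\]
\end{prop}

\begin{proof}
Define $\psi(n,0)=1$ and
\[
\psi(n,j)=\max\Bigl\{1,\frac{\lambda j}{c_0n}\Bigr\}^{\eps j/2}\qquad\text{for }1\leq j\leq n .
\]
By induction on $n$ we prove the stronger statement
\begin{equation}\label{eq:psi}
F_j\leq\binom nj\psi(n,j)\qquad\text{for }0\leq j\leq n .
\end{equation}
For $j=0$ it follows from Lemma \ref{lm:closure}. Let $j\geq1$ and $x=j/n$.

If $x\geq\delta/\lambda$, then $\psi(n,j)\geq(6e)^j$, and Lemma \ref{lm:closure} gives
\[
F_j\leq\binom{5n+j-1}{j}\leq\Bigl(\frac{6en}{j}\Bigr)^j\leq(6e)^j\binom nj .
\]

Assume now that $x<\delta/\lambda$. We may suppose that $F$ has the form \eqref{eq:step}, and we put $f=f'+f''$. We have $qx<\delta$, and in particular $q<\delta n$ and $j<\delta n$. Let
\[
y=\frac{j}{n-q-j}\leq\frac{x}{1-2\delta}.
\]
For $0\leq a\leq j$ we have
\begin{align*}
\binom{n-q}{j-a}&\leq y^a\binom{n-q}{j}\leq y^a\Bigl(1-\frac qn\Bigr)^j\binom nj,\\
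\psi(n-q,j-a)&\leq\psi(n-q,j)\leq\Bigl(1-\frac qn\Bigr)^{-\eps j/2}\psi(n,j).
\end{align*}
The inductive hypothesis for $F'$ and $F''$ therefore yields
\[
F_j\leq\sum_{a=0}^jf_a\binom{n-q}{j-a}\psi(n-q,j-a)\leq f(y)\,e^{-(1-\eps/2)qx}\binom nj\psi(n,j).
\]
Since $qy\leq2\delta$, we have $50qy\leq2\eps/5$. By \eqref{eq:factor},
\[
f(y)\leq1+qx\,\frac{1-3\eps/5}{1-\eps/125}\leq1+(1-\eps/2)qx\leq e^{(1-\eps/2)qx}.
\]
This proves \eqref{eq:psi}.
\end{proof}

\section{Primes greater than three}

The range in Proposition \ref{prop:coeff} is proportional to $n$ as long as $\lambda$ is bounded. We now show that for $p\geq5$ crystallographic groups of any dimension can be handled with $\lambda=4$.

For a finite $p$-group $G$ acting on a lattice $L$, put $W=\Hom(L,\F_p)$ and
\[
E(G,L)=\sum_{a,b\geq0}\dim H^a(G;\Lambda^bW)\,t^{a+b}.
\]
If $S$ is a $p$-space group with lattice $L$ and point group $G$, then the Hochschild-Serre spectral sequence gives $P_S\ll E(G,L)$.

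\begin{lm}\label{lm:split}
Let $G$ act faithfully on $L$ and let $0\to L_2\to L\to L_1\to0$ be an exact sequence of $G$-lattices. Let $G_2$ be the kernel of the action on $L_1$ and let $G_1=G/G_2$. Then $G_2$ acts faithfully on $L_2$, and
\[
E(G,L)\ll E(G_1,L_1)E(G_2,L_2).
\]
\end{lm}

\begin{proof}
The sequence splits over $\Q$, which gives faithfulness. Put $W_i=\Hom(L_i,\F_p)$. The module $\Lambda^bW$ has a filtration with quotients $\Lambda^uW_1\otimes\Lambda^vW_2$, where $u+v=b$. The cohomology of $G$ with coefficients in such a quotient is the limit of a spectral sequence with second page
\[
H^{a}\bigl(G_1;\Lambda^uW_1\otimes H^{a'}(G_2;\Lambda^vW_2)\bigr).
\]
As $G_1$ is a $p$-group, the second tensor factor has only trivial composition factors. So the dimension of this space is at most
\[
\dim H^a(G_1;\Lambda^uW_1)\cdot\dim H^{a'}(G_2;\Lambda^vW_2).\qedhere
\]
\end{proof}

The spare factor $(1-t)^{-1}$ in the next statement is what makes the induction work. Passing to a subgroup of index $p$ uses up one such factor, but it splits the problem into two, each with a spare factor of its own.

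\begin{prop}\label{prop:five}
Let $p\geq5$ and let a finite $p$-group $G\neq1$ act faithfully on a lattice $L$ of rank $k$. Then $(1-t)^{-1}E(G,L)\in\A_k(4)$.
\end{prop}

\begin{proof}
We use induction on $k$. Note that the conclusion implies $E(G,L)\in\A_k(4)$, and that this weaker statement is also true for $G=1$.

Suppose that $V=L\otimes\Q$ is reducible. Choose a quotient lattice $L_1$ such that $L_1\otimes\Q$ is irreducible and non-trivial. Then $G_1\neq1$, and the claim follows from Lemmas \ref{lm:split} and \ref{lm:closure}.

Suppose that $V$ is irreducible and $G=\langle\gamma\rangle$ is cyclic. Then $L$ is an invertible module over the $|G|$-th cyclotomic integers. Hence $L/pL\cong\F_p[\gamma]/(\gamma-1)^k$, and $k\geq p-1\geq4$. So $W$ has a submodule $W'$ of dimension $4$ with a one-dimensional space of invariants. Filter $\Lambda^bW$ by the modules $\Lambda^uW'\otimes\Lambda^{b-u}(W/W')$, and filter the second factors by trivial modules. By \eqref{eq:cyclic} we get
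\[
(1-t)^{-1}E(G,L)\ll f\cdot(1+t)^{k-4},\qquad f=\frac{1+t+6t^2+4t^3+t^4}{(1-t)^2}.
\]
Here $f_1=3$ and $f\ll(1-t)^{-6}$, so $f$ is a $4$-factor.

Suppose finally that $V$ is irreducible and $G$ is not cyclic. Since $p$ is odd, $G$ has a normal subgroup $Z\cong C_p\times C_p$, see \cite[Theorem 5.4.10]{Go80}. A group with a faithful irreducible representation has cyclic centre. So $Z$ is not central, and its centralizer $G'$ has index $p$. The centre of $G'$ contains $Z$, hence no irreducible representation of $G'$ is faithful. Apply Lemma \ref{lm:split} to $G'$, with $L_1\otimes\Q$ irreducible and non-trivial. Both $G_1$ and $G_2$ are then non-trivial, and both $L_1$ and $L_2$ have rank less than $k$. The spectral sequence of $G'\trianglelefteq G$ and \eqref{eq:cyclic} give $E(G,L)\ll(1-t)^{-1}E(G',L)$. Thus
\[
\frac{E(G,L)}{1-t}\ll\frac{E(G_1,L_1)}{1-t}\cdot\frac{E(G_2,L_2)}{1-t},
\]
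and we conclude by induction and Lemma \ref{lm:closure}.
\end{proof}

\section{Betti numbers of aspherical manifolds}

We can now carry out the induction. For $p=2,3$ its outcome depends on the size of the crystallographic groups met on the way.

\begin{df}
Let $h\geq1$ be an integer. A group $\Gamma$ is \emph{$h$-bounded} if every irreducible $p$-space group which is a quotient of a subgroup of $\Gamma$ has dimension at most $(p-1)p^h$.
\end{df}

This property passes to subgroups. By Lemma \ref{lm:blocks}, a group of Hirsch length $n\geq2$ is $\lfloor\log_2n\rfloor$-bounded.

\begin{prop}\label{prop:admissible}
Let $\Gamma$ be a torsion-free virtually polycyclic group of Hirsch length $n$.
\begin{enumerate}
\item If $p\geq5$, then $P_\Gamma\in\A_n(4)$.
\item If $p\leq3$ and $\Gamma$ is $h$-bounded, then $P_\Gamma\in\A_n(3k_0h)$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $n$. For $n=0$ the group is trivial. Let $n\geq1$.

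By Lemma \ref{lm:series}(1) we may replace any group by a subgroup of finite index prime to $p$. By Lemma \ref{lm:quotient} we can thus assume that $\Gamma$ maps onto an irreducible $p$-space group $S$, of dimension $k$. Moreover, whenever we have such a quotient, with kernel $N$, we can assume that it acts on the finite group $H^*(N)$ through a $p$-group. Indeed, we pass to the preimage of a Sylow $p$-subgroup of the image of this action. This changes neither $N$, nor the dimension, nor the point group of the quotient, because the point group is a $p$-group.

If $k=1$, we apply Lemma \ref{lm:series}(4) or (5). The subgroups which occur there have Hirsch length $n-1$, so the claim follows from convexity and Lemma \ref{lm:closure}. From now on $k\geq2$.

If $p\geq5$, then $P_\Gamma\ll E(G,L)P_N$ by Lemma \ref{lm:series}(3). The first factor lies in $\A_k(4)$ by Proposition \ref{prop:five}, and the second lies in $\A_{n-k}(4)$ by induction. Lemma \ref{lm:closure} gives part 1.

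Let $p\leq3$ and write $k=(p-1)p^m$, where $m\leq h$. If $k<k_0h$, put $j=m$. Otherwise let $j$ be the least integer with $(p-1)p^j\geq k_0h$. Put $q=(p-1)p^j$ and $u=m-j$. In both cases $2\leq q\leq\min\{n,3k_0h\}$, and
\begin{equation}\label{eq:cases}
u=0,\qquad\text{or}\qquad q\geq k_0\ \text{ and }\ u\leq h\leq q/8 .
\end{equation}
By Lemma \ref{lm:blocks}, a subnormal subgroup of $\Gamma$ of index $p^u$ maps onto an irreducible $p$-space group $S'$ of dimension $q$. Let $N$ now denote the kernel of this map, and assume as above that $S'$ acts on $H^*(N)$ through a $p$-group. Choose a finite subgroup $K\leq S'$ as in \eqref{eq:saving} and let $H$ be its preimage. By Lemma \ref{lm:series},
\[
P_\Gamma\ll f'P_H+f''P_N,\qquad f'=(1-t)^{-u},\quad f''=(1-t)^{-u}P_{S',K}.
\]
Both $H$ and $N$ have Hirsch length $n-q$, so the inductive hypothesis applies to them. It remains to check that $f=f'+f''$ is a $q$-factor.

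We have $f_0=1$ and $f_1=u+r(S',K)$. By \eqref{eq:saving} and \eqref{eq:cases}, either $f_1\leq(1-\eps)q$ or $f_1\leq7q/8$. The second inequality implies the first, as $\eps\leq1/8$. Next, the point group of $S'$ has order at most $p^{2q}$, and $K$ embeds in it. Lemma \ref{lm:series}(2) shows that $P_{S'}$ and $P_K$ are both $\ll(1-t)^{-3q}$. By the exact sequence of the pair,
\[
1+P_{S',K}\ll P_{S'}+tP_K\ll(1-t)^{-4q}.
\]
Since $u\leq q$, we get $f\ll(1-t)^{-5q}$.
\end{proof}

We put $c=c_0/(3k_0)$. This constant depends on neither $p$ nor $n$. The main theorem now follows.

\begin{thm}\label{thm:main}
Let $X$ be a closed aspherical manifold of dimension $n\geq2$ with virtually polycyclic fundamental group, for instance a flat or an almost flat manifold. Let $\F$ be a field and let $0\leq i\leq n$. Then
\[
b_i(X;\F)\leq\binom ni
\]
in each of the following cases:
\begin{enumerate}
\item $\min\{i,n-i\}\leq cn/\log_2n$;
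\item $\min\{i,n-i\}\leq cn$ and the characteristic of $\F$ is neither $2$ nor $3$.
\end{enumerate}
\end{thm}

\begin{proof}
Betti numbers depend only on the characteristic of the field, and $b_i(X;\Q)\leq b_i(X;\F_5)$. So we may take $\F=\F_p$. For odd $p$ we may assume that $X$ is orientable, by Lemma \ref{lm:series}(1). Poincar\'e duality then allows us to assume $i\leq n-i$.

The group $\Gamma=\pi_1(X)$ is torsion-free of Hirsch length $n$, and $H^*(X)=H^*(\Gamma)$. By Proposition \ref{prop:admissible}, $P_\Gamma\in\A_n(\lambda)$ with $\lambda=4$ if $p\geq5$ and $\lambda=3k_0\lfloor\log_2n\rfloor$ if $p\leq3$. Now apply Proposition \ref{prop:coeff}.
\end{proof}

\begin{rem}
The bound is attained by the torus. By the universal coefficient theorem, in case 1 the group $H_i(X;\Z)$ can be generated by $\binom ni$ elements.
\end{rem}

\begin{rem}
Admissibility gives information also when $n$ is small. By \eqref{eq:factor}, a $q$-factor satisfies $f(y)\leq(1+y)^q$ if $0\leq qy\leq\eps/50$. By induction, $F(y)\leq(1+y)^n$ for $F\in\A_n(\lambda)$ and $0\leq y\leq\eps/(50\lambda)$. So for all $X$ and $\F$ as in the theorem
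\[
\sum_ib_i(X;\F)\,y^i\leq(1+y)^n\qquad\text{for }0\leq y\leq c/\log_2n .
\]
\end{rem}

For almost flat manifolds the logarithm can be dropped in characteristics $2$ and $3$ as well, at the price of a factor whose exponent decays exponentially in $n/i$.

\begin{thm}\label{thm:almost}
Let $X$ be an almost flat manifold of dimension $n$, let $\F$ be a field and let $1\leq i\leq cn$. Then
\[
b_i(X;\F)\leq\binom ni\exp\bigl(4i\,2^{-cn/i}\bigr).
\]
\end{thm}

\begin{proof}
By Theorem \ref{thm:main} we may assume that $\F=\F_p$ with $p\leq3$. The group $\Gamma=\pi_1(X)$ has a nilpotent normal subgroup $\Delta$ of finite index. By Lemma \ref{lm:series}(1) we may assume that $\Gamma/\Delta$ is a $p$-group. It acts on the $n$-dimensional space
\[
\mathfrak g=\bigoplus_a(\Delta_a/\Delta_{a+1})\otimes\Q,
\]
where $(\Delta_a)$ is the lower central series of $\Delta$.

Put $h=\lfloor cn/i\rfloor\geq1$ and decompose $\mathfrak g$ into irreducible summands. By Lemma \ref{lm:blocks}, each summand of dimension greater than $(p-1)p^h$ is a direct sum of subspaces of dimension $(p-1)p^h$ which are permuted by $\Gamma/\Delta$. Altogether there are at most $n/2^h$ such subspaces. So the kernel $\Gamma'$ of the action of $\Gamma$ on the set of these subspaces has index $p^u$ with $u\leq n/2^h$. Under any subgroup of $\Gamma'$, all composition factors of $\mathfrak g$ have dimension at most $(p-1)p^h$.

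We claim that $\Gamma'$ is $h$-bounded. Let $H\leq\Gamma'$ map onto an irreducible $p$-space group with lattice $L$. The image of $H\cap\Delta$ is nilpotent and has finite index. Its linear parts are therefore unipotent and of finite order, so this image is a subgroup of finite index in $L$. The images of the groups $H\cap\Delta_a$ span invariant subspaces of $V=L\otimes\Q$. By irreducibility, $V$ is a quotient of
\[
\bigl((H\cap\Delta_a)/(H\cap\Delta_{a+1})\bigr)\otimes\Q\subset\mathfrak g
\]
for some $a$. This proves the claim.

By Propositions \ref{prop:admissible} and \ref{prop:coeff}, $b_j(\Gamma')\leq\binom nj$ for all $j\leq cn/h$, and in particular for $j\leq i$. Put $y=i/(n-i)$, so that $\binom n{i-a}\leq y^a\binom ni$. Lemma \ref{lm:series}(2) gives
\[
b_i(\Gamma)\leq(1-y)^{-u}\binom ni .
\]
Since $i\leq n/4$, we have $(1-y)^{-1}\leq1+2i/n$. Hence
\[
(1-y)^{-u}\leq\exp(2i/2^h)\leq\exp\bigl(4i\,2^{-cn/i}\bigr).\qedhere
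\]
\end{proof}

\end{document}
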